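\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Discrete fractional integrals with arbitrary polynomial phases]{Discrete fractional integral operators with arbitrary polynomial phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discrete fractional integrals on $\Z$ whose phase is an arbitrary polynomial $P(m,n)$, $m\in\Z^k$. For $k=1$ and $p\geq2$ we prove that $l^p$ boundedness holds exactly when $\lambda>1-1/p$. This covers every admissible phase outside three explicit families, provided that its degree in $n$, after removal of an outer composition, is not 2 or 3. In every rank and every degree we obtain estimates with a power saving, and for $p\geq 2$ the saving is optimal for quadratic polynomials in any number of variables. It follows that the singular Radon transform and the maximal function are bounded for every admissible phase that is not of dilation type.
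\end{abstract}

\maketitle

\section{Introduction}

Fix a polynomial $P(m,n)$ with integer coefficients in the variables $m=(m_1,\dots,m_k)$ and $n$, and put $\Z^k_*=\Z^k\setminus\{0\}$. For $\lambda>0$ and $f:\Z\to\C$, the discrete fractional integral with phase $P$ is
\[
\I_\lambda f(n)=\sum_{m\in\Z^k_*}\frac{f(P(m,n))}{|m|^{\lambda k}}.
\]
Its companions are the singular Radon transform and the maximal function
\[
\mathcal Rf(n)=\sum_{m\in\Z^k_*}f(P(m,n))K(m),\qquad
\mathcal Mf(n)=\sup_{M\geq1}\frac1{M^k}\sum_{0<|m|\leq M}|f(P(m,n))|.
\]
Here $K$ is a Calder\'on--Zygmund kernel, meaning that $|x|^k|K(x)|+|x|^{k+1}|\nabla K(x)|$ and the integrals of $K$ over the annuli $1\leq|x|\leq R$ are bounded.

For phases $n-b(m)$ these operators are convolutions, and they have a long history beginning with Arkhipov and Oskolkov \cite{ao} and Bourgain \cite{bo}. In that case $\mathcal R$ and $\mathcal M$ are bounded on $l^p(\Z)$ for $1<p<\infty$, by Ionescu and Wainger \cite{iw} and by Mirek, Stein and Trojan \cite{mst}. For the fractional integrals see \cite{sw,ob,iw,pi,hk}. Temur and Sert \cite{ts} left the reach of the Fourier transform. They proved that if $P$ is a binary quadratic form of nonsquare discriminant, then $\I_\lambda$ is bounded on $l^p(\Z)$ for $\lambda>1-p^{-1}$. Temur \cite{te} went on to quadratic polynomials in two variables with nonzero discriminant, where the range $\lambda>\max\{1-p^{-1},p^{-1}\}$ also appears. The introduction of \cite{ts} asks for results on forms of higher rank and degree, then on arbitrary polynomials, and for a connection with maximal functions. We address arbitrary polynomials directly.

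Call $P$ \emph{admissible} if $P(m,\cdot)$ is nonconstant for each $m\in\Z_*^k$ and $P(\cdot,n)$ is nonconstant for each $n\in\Z$. If this fails, a point mass shows that there is no $l^p$ estimate with $\lambda\leq1$. A polynomial is \emph{composite} if it equals $G(Q)$ for complex polynomials $G,Q$ with $\deg G\geq2$. We can always write $P=G(Q)$ with $G\in\Q[t]$ and $Q\in\Z[m,n]$ noncomposite, and $Q$ is unique up to an affine change; see \cite{bdn}. We call $Q$ the \emph{core} of $P$, and we write
\[
d=\deg_nQ.
\]
The phase is \emph{exceptional} if its core has one of the following forms, in which $\gamma$ and $n_0$ are constants:
\begin{itemize}
\item translation type, $Q=\gamma n+b(m)$;
\item dilation type, $Q=a(m)(n-n_0)+\gamma$;
\item additive type, $Q=L(m)+h(n)$ with $L$ linear and $\deg h\geq2$.
\end{itemize}

\begin{theorem}
Let $k=1$ and let $P$ be admissible and not exceptional. Assume that $d\notin\{2,3\}$, or that the core has total degree two. Then for $1\leq p\leq q\leq\infty$ we have
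\[
\|\I_\lambda f\|_q\leq C_{P,p,q,\lambda}\|f\|_p\qquad\text{whenever}\quad\lambda>\max\{1-p^{-1},q^{-1}\}.
\]
The condition $\lambda>1-p^{-1}$ is necessary for every such $P$. The condition $\lambda>q^{-1}$ is necessary if $P(m,\phi(m))$ is constant for some $\phi\in\Z[m]$.

In particular, for $p\geq2$ the operator $\I_\lambda$ is bounded on $l^p(\Z)$ if and only if $\lambda>1-p^{-1}$.
\end{theorem}

Neither homogeneity nor smoothness is assumed; $P=n^4+mn+m^7$ is a typical example. The second theorem has no restriction on rank or degree. We put
\[
\delta=\begin{cases}2-2/\sqrt d&\text{if $d\in\{2,3\}$ and the core has total degree at least 3,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{theorem}
Let $k\geq1$, let $P$ be admissible, and let $1\leq p\leq\infty$. If $P$ is not exceptional, then $\I_\lambda$ is bounded on $l^p(\Z)$ whenever
\[
\lambda>1-\frac\delta k\min\{p^{-1},1-p^{-1}\}.
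\]
If the core has total degree two and $p\geq2$, this threshold cannot be lowered.

For the additive type, $\I_\lambda$ is bounded on $l^p(\Z)$ when $\lambda>1-(1-d^{-1})/kp$, and unbounded when $\lambda$ is smaller than this number. For the translation and dilation types it is unbounded on $l^p(\Z)$ for all $\lambda\leq1$.
\end{theorem}

\begin{theorem}
Let $k\geq1$ and let $P$ be admissible and not of dilation type. Then $\mathcal R$ and $\mathcal M$ are bounded on $l^p(\Z)$ for $1<p<\infty$.
\end{theorem}

Three questions are left open. First, we do not claim that $\delta=2-2/\sqrt d$ is optimal for $d=2,3$. The same two degrees are the exceptions in the work \cite{bc} on thin sets. Second, for $p<2$ an individual phase may have a larger range than ours, as the forms in \cite{ts} do. Boundedness on $l^1(\Z)$ for all $\lambda>0$ amounts to a bound $O(M^\e)$, uniform in $t$, for the integer points with $0<|m|\leq M$ on the curves $P=t$, and we have no such bound. Third, for $k\geq2$ we expect many phases of high degree to do better than quadratic ones.

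The estimates rest on one $l^2$ inequality, for which we count solutions of
\begin{equation}\label{two}
Q(m,n)=Q(m',n')
\end{equation}
in which $m,m'$ are small and $n,n'$ are unrestricted. The idea of bounding $\I_\lambda$ by counting representations comes from \cite{ts}. However, we never need to bound the representations of a single integer sharply. When $n$ is polynomially bounded, \eqref{two} is a surface, and we apply the determinant method of Bombieri and Pila \cite{bp} and Heath-Brown \cite{hb} in the global form due to Salberger \cite{sa}. The obstruction here is a ruling by parallel lines, and we show that it occurs only for the additive type. When $n$ is larger we count long chains of solutions instead. The leading coefficient of $Q$ imposes a multiplicative relation along a chain, and the divisor bound takes over.

Section 2 fixes notation, treats the exceptional phases, and states the $l^2$ inequality. Section 3 studies the geometry of \eqref{two}, and section 4 contains the counting lemmas. In section 5 we treat two variables, and in section 6 we pass to the general case and prove the theorems.

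\section{Preliminaries}

Throughout, $M$ is large and $\e>0$ is arbitrary, with a value that may change between lines. The letter $\ell$ denotes a prime. A polynomial over $\Q$ is \emph{tame} if its degree is $O(1)$ and the numerators and denominators of its coefficients are $M^{O(1)}$. Factors (suitably normalized) and resultants of tame polynomials are tame. Implied constants may depend on $\e$, on $P$ and the exponents, and on the constants in this definition. Irreducibility is over $\C$ unless we say otherwise.

Besides the divisor bound and the theorems of B\'ezout and Chevalley, we use the following facts.
\begin{enumerate}
\item[(A)] A polynomial $Q$ in at least two variables is noncomposite if and only if $Q-t$ is irreducible for some $t\in\C$. In that case this holds for all but finitely many $t$. See \cite{bdn}.
\item[(B)] Let $F(x,y)$, $x\in\C^r$, be irreducible of degree $d\geq1$ in $y$. Then the same is true of its restriction to $\Lambda\times\C$ for all lines $\Lambda\subset\C^r$ outside a proper algebraic set, whose degree is bounded in terms of $r$ and $\deg F$. This is Bertini's theorem \cite[Th\'eor\`eme 6.3]{jo}.
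\item[(C)] Let $F$ be a tame irreducible integer polynomial in $r+1$ variables. There is a positive integer of size $M^{O(1)}$ such that, modulo each prime $\ell$ not dividing it, $F$ is absolutely irreducible and has $\ell^r+O(\ell^{r-1/2})$ zeros. These are the theorems of Noether and of Lang and Weil; see \cite[Chapters V and VI]{sc}.
\item[(D)] A plane curve of degree $e$ that is irreducible over $\Q$ has at most $Ce^2M^{1/e}(\log M)^C$ integer points in $[-M,M]^2$, where $C$ is absolute \cite[Theorem 2]{bcn}.
\item[(E)] If $\alpha,\beta,N$ are nonzero integers of size $M^{O(1)}$, then $\alpha u^2+\beta v^2=N$ has $O(M^\e)$ integer solutions of size $M^{O(1)}$ \cite[Lemma 3.5]{vw}.
\end{enumerate}

Extend $f$ by zero to $\Q$. Then $f\circ P=(f\circ G)\circ Q$ and $\|f\circ G\|_p\ll\|f\|_p$, so upper bounds need only be proved for the core. We set
\[
T_Mf(n)=\sum_{0<|m|\leq M}f(Q(m,n)).
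\]
Admissibility gives
\begin{equation}\label{triv}
\|T_M\|_{1\to1}\ll M^k,\qquad\|T_M\|_{\infty\to\infty}\ll M^k,\qquad\|T_M\|_{1\to\infty}\ll M^{k-1}.
\end{equation}
A bound $\|T_M\|_{p\to q}\ll M^{\kappa+\e}$ implies, by dyadic summation, that $\I_\lambda$ maps $l^p$ to $l^q$ for $\lambda k>\kappa$. In the other direction, let $S\subset\Z^k_*$ and $V\subset\Z$ be finite. Testing on the indicator function of $P(S\times V)$ gives
\begin{equation}\label{low}
\|\I_\lambda\|_{p\to p}\geq\Big(\frac{\#V}{\#Q(S\times V)}\Big)^{1/p}\sum_{m\in S}|m|^{-\lambda k}.
\end{equation}

We can now prove the assertions of Theorem 2 about exceptional phases.

For the translation type take any $S$, and let $V$ be a very long interval. Then $\#Q(S\times V)\leq2|\gamma|\#V$, and \eqref{low} excludes $\lambda\leq1$.

For the dilation type write $n_0=u/v$ in lowest terms. Admissibility gives $v\geq2$, and so $u\neq0$. Fix $m_0\in\Z^k_*$, put $a_0=a(m_0)\neq0$, and let $S$ be any finite set of nonzero $m\equiv m_0\pmod{va_0}$. For $m\in S$ we have $a(m)=a_0w_m$ with $w_m\equiv1\pmod v$. Let $\Omega_R$ be the set of products $\prod_{m\in S}w_m^{e_m}$ with $0\leq e_m\leq R$. Its size grows at most polynomially in $R$, so $\#\Omega_{R+1}\leq2\#\Omega_R$ for some $R$. With $V=\{u(1-w)/v:w\in\Omega_R\}$ we have $Q(S\times V)\subset\gamma-n_0a_0\Omega_{R+1}$. Again \eqref{low} excludes $\lambda\leq1$.

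For the additive type, consider $L(m)+h(n)=t$ with $|m|\leq M$. There are $O(M^{1/d})$ possible $n$, and $O(M^{k-1})$ values of $m$ for each. Thus $\|T_M\|_{1\to1}\ll M^{k-1+1/d}$, and interpolation with the $l^\infty$ bound gives the stated range. Its sharpness follows from \eqref{low} with $S=\{0<|m|\leq R\}$ and $V=\{|n|\leq R^{1/d}\}$, since then $\#Q(S\times V)\ll R$.

The other phases are governed by the following inequality, which is proved in section 6.

\begin{proposition}
If $P$ is admissible and not exceptional, then
\[
\|T_M\|_{2\to2}^2\ll M^{2k-\delta+\e}.
\]
\end{proposition}

For $k=\delta=1$ this is square root cancellation, and a single row of $T_M$ shows that the exponent is best possible. Applied to an indicator function, it says that for every finite $V\subset\Z$
\[
\#P(\{1,\dots,M\}\times V)\gg M^{1-\e}\,\#V.
\]
This is an expansion estimate of the kind introduced by Elekes and R\'onyai \cite{er}, with the optimal exponent, when one of the two sets is an interval.

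The entries of $T_MT_M^*$ count solutions of \eqref{two}. We shall repeatedly use that the norm of a symmetric matrix with nonnegative entries is at most the supremum of its row sums.

\section{Geometry of phase polynomials}

In this section $Q\in\C[x,y]$ is noncomposite and has degree $d\geq2$ in $y$. We write $Q=a(x)y^d+b(x)y^{d-1}+\cdots$ and $\sigma=b/(da)$. In terms of $z=y+\sigma(x)$ we then have
\begin{equation}\label{norm}
Q=a(x)z^d+\sum_{j\leq d-2}a_j(x)z^j,\qquad a_j\in\C(x).
\end{equation}
Call $Q$ \emph{pure} if $Q=\gamma+a(x)z^d$ with $\gamma$ constant. Two polynomials in one variable are \emph{similar} if they differ by a substitution $y\mapsto uy+v$ with $u\neq0$.

\begin{lemma}\label{similar}
If $Q$ is not pure, then the number of $x_0\in\C$ for which $Q(x_0,\cdot)$ lies in a given similarity class is bounded in terms of $\deg Q$. If $Q$ is pure, then $a$ is not an $\ell$-th power in $\C(x)$ for any prime $\ell\mid d$.
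\end{lemma}

\begin{proof}
A rational function that is integral over $\C[x,y]$ is a polynomial. Hence $Q$ cannot equal $G_1(R)$ with $\deg G_1\geq2$ even for a rational function $R$. This proves the second assertion.

For the first, discard the zeros of $a$ and represent the class by $\sum g_jz^j$ with $g_d=1$ and $g_{d-1}=0$. Put $a_d=a$ and $a_{d-1}=0$. Membership of $Q(x_0,\cdot)$ means that $a_j(x_0)=g_ju^j$ for all $j$ and some $u\neq0$. Suppose that there is such an $x_0$. Let $e$ be the greatest common divisor of $J=\{j\geq1:g_j\neq0\}$, write $e=\sum_{J}e_jj$ with bounded integers $e_j$, and put $U=\prod_J(a_j/g_j)^{e_j}$. Then $U(x_0)=u^e$. So $x_0$ satisfies the equations
\[
a_0=g_0,\qquad a_j=g_jU^{j/e}\quad(j\in J),\qquad a_j=0\quad(j\geq1,\ j\notin J),
\]
all of bounded degree. If they have more than a bounded number of solutions, they are identities. In that case $Q=G_1(Uz^e)$ with $\deg G_1=d/e$. Hence $e=d$ and $Q$ is pure.
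\end{proof}

Let $F\in\C[x_1,x_2,y]$. A line $\Lambda\subset\C^2$ is \emph{split} if there is a polynomial function $\phi$ on $\Lambda$ with $F(x,\phi(x))=0$ for all $x\in\Lambda$. One can always take $\deg\phi\leq\deg F$, so the split lines form a constructible set of bounded complexity. We call $F$ \emph{cylindrical} if infinitely many split lines are parallel to one another.

\begin{lemma}\label{cyl}
Suppose that $Q$ is not of the form $\gamma x+h(y)$, and that $g=Q(\cdot,n)$ is nonconstant for a given $n\in\C$. Then $F(m,x,y)=Q(x,y)-g(m)$ is irreducible and not cylindrical.
\end{lemma}

\begin{proof}
By (A), the polynomial $F(m_0,\cdot,\cdot)$ is irreducible for all but finitely many $m_0$. So in any factorization of $F$ one factor depends on $m$ alone. That factor divides a nonzero coefficient of $Q$ and is therefore constant. The same remark shows that only finitely many lines $m=m_0$ are split, because $d\geq2$.

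Suppose next that infinitely many lines $x=x_0$ are split, so that $Q(x_0,\phi(m))=g(m)$. When $a(x_0)\neq0$, the polynomial $\phi$ agrees up to an affine map with the polynomial part of the expansion of $g^{1/d}$ at infinity. Hence these $Q(x_0,\cdot)$ are all similar, and $Q$ is pure by Lemma \ref{similar}. But then
\[
a(m)(n+\sigma(m))^d=g(m)-\gamma=a(x_0)(\phi(m)+\sigma(x_0))^d .
\]
The middle term is nonzero, so $a$ is a $d$-th power, contrary to Lemma \ref{similar}.

Finally, fix $\alpha\neq0$ and suppose that $m=\alpha x+\mu$ is split for infinitely many $\mu$. By constructibility we may take $\mu$ to be an indeterminate. Thus, over the algebraic closure $\mathbb K$ of $\C(\mu)$, there is $\phi\in\mathbb K[x]$ with
\begin{equation}\label{fam}
Q(x,\phi(x))=g(\alpha x+\mu).
\end{equation}
Since $x$ and $g(\alpha x+\mu)$ are algebraically independent over $\C$, the substitution $y\mapsto\phi$ is injective on $\C[x,y]$. Use a dot for the derivation $\partial/\partial\mu$ of $\mathbb K$, whose field of constants is $\C$. Differentiating \eqref{fam} in $\mu$ and in $x$ gives
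\[
Q_x(x,\phi)=(\alpha\dot\phi-\phi')\,Q_y(x,\phi).
\]
Write $Q_x/Q_y=A/B$ with $A,B\in\C[x,y]$ coprime. Then $B(x,\phi)$ divides $A(x,\phi)$ in $\mathbb K[x]$. If $B(x,\phi)$ had a root $x_0\in\mathbb K$, then $(x_0,\phi(x_0))$ would be a common zero of $A$ and $B$, and so would lie in $\C^2$. By \eqref{fam} this would give $g(\alpha x_0+\mu)\in\C$, which is false. Hence $B(x,\phi)=\kappa$ is a nonzero element of $\mathbb K$.

If $B$ is constant, we may take $Q_x=AQ_y$. Then $A=A_1(x)y+A_0(x)$, and the coefficient of $y^d$ gives $a'=dA_1a$, so $A_1=0$. Thus $Q$ is a polynomial of degree $d$ in $y+\int A_0$, and is composite.

If $B$ is not constant, then $\kappa\notin\C$ by injectivity, and $B_y(x,\phi)\dot\phi=\dot\kappa\neq0$. So $\dot\phi$ is nonzero and independent of $x$. This means that $\phi=\phi_0(x)+\tau$ with $\phi_0\in\C[x]$ and $\tau\in\mathbb K\setminus\C$. Comparing the coefficients of $x^{\deg g-1}$ in \eqref{fam}, we get $\mu=h(\tau)$ with $h\in\C[y]$. As $\tau$ is transcendental,
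\[
Q(x,y)=g\big(\alpha x+h(y-\phi_0(x))\big).
\]
Since $Q$ is noncomposite, $\deg g=1$ and $\deg h=d$. Setting $y=n$ shows that $h(n-\phi_0(x))$ has degree at most one, so $\phi_0$ is constant. Then $Q$ has the excluded form.
\end{proof}

\begin{lemma}\label{kummer}
If $Q$ is pure, then $F=y^d-a(x_1)a(x_2)^{d-1}$ is irreducible and not cylindrical.
\end{lemma}

\begin{proof}
By Lemma \ref{similar}, $a(x_1)a(x_2)^{d-1}$ is not an $\ell$-th power for any $\ell\mid d$, which gives irreducibility. Also $a$ has a root $\xi$ whose multiplicity is not divisible by $d$. On a split line $a(x_1)a(x_2)^{d-1}$ is a $d$-th power. If $x_1$ is constant on the line, this forces $a(x_1)=0$. Otherwise the line must pass through a point $(\xi,\xi')$ with $a(\xi')=0$. In each direction this leaves finitely many lines.
\end{proof}

\section{Arithmetic of polynomial equations}

The first lemma is Salberger's global determinant method \cite{sa} for a cover of affine space. More precise weighted versions are in \cite[\S3]{bc}. We include a proof of the form we need.

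\begin{lemma}\label{det}
Let $r\in\{1,2\}$, and let $F\in\Z[x_1,\dots,x_r,y]$ be tame and irreducible, of degree $d\geq1$ in $y$. Call $x\in\Q^r$ soluble if $F(x,\cdot)$ has a rational root.
\begin{enumerate}
\item[(i)] The soluble points of $\Z^r\cap[-M,M]^r$ are zeros of a nonzero rational polynomial of degree $O(M^{d^{-1/r}+\e})$.
\item[(ii)] If $r=1$ and $1\leq H\leq M^{O(1)}$, then there are $O(H^{2/d}M^\e)$ soluble fractions $u/v$ with $|u|,|v|\leq H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a(x)$ is the coefficient of $y^d$, we may replace $F$ by $a^{d-1}F(x,y/a)$. So assume that $F$ is monic in $y$. Put $e=\deg F$ and $F^*=x_0^{de}F(x/x_0,y/x_0^e)$. Each point to be counted gives a primitive integer vector $\mathbf x=(x_0,\dots,x_r)$ and an integer $y\ll M^{O(1)}$ with $F^*(\mathbf x,y)=0$. In case (i) we have $x_0=1$.

Let $X=M$ in case (i) and $X=H^2$ in case (ii), and put $E=\lceil X^{d^{-1/r}}M^\e\rceil$. Consider the monomials $\mathbf x^\alpha y^j$ with $0\leq j<d$ and $|\alpha|+ej=E$. Their number is $s=dE^r/r!+O(E^{r-1})$. Let $\Delta$ be the determinant of their values at any $s$ of our points, and suppose that $\Delta\neq0$. By the symmetry of the exponents $\alpha_0,\dots,\alpha_r$, in both cases
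\begin{equation}\label{up}
\log|\Delta|\leq\frac r{r+1}sE\log X+O(s\log M).
\end{equation}

Call $\ell$ good if the conclusion of (C) holds and the discriminant of $F^*$ in $y$ is nonzero as a form modulo $\ell$. The other primes divide an integer of size $M^{O(1)}$. Fix a good $\ell$. For each point take the first $i$ with $\ell\nmid x_i$, and divide its row by the $\ell$-adic unit $x_i^E$. The entries become monomials in $\xi=(x_j/x_i)_{j\neq i}$ and $\eta=y/x_i^e$. Sort the rows into classes by $i$ and the residues of $\xi,\eta$ modulo $\ell$. Give a class the weight $\nu=1$ if $i=0$ and $\partial_yF\not\equiv0$ there, and the weight $\nu=d$ otherwise. There are $O(\ell^{r-1})$ classes of the second kind, so (C) gives $\sum\nu\leq\ell^r+O(\ell^{r-1/2})$.

Consider a class with $t$ rows, one of which has coordinates $\xi^0$. If the class is of the first kind, Hensel's lemma expresses $\eta$ as a power series in $\xi-\xi^0$ over $\Z_\ell$. Otherwise we keep the $d$ powers $1,\eta,\dots,\eta^{d-1}$ separately. In either case each row is a combination of fixed vectors over $\Z_\ell$, with $\nu$ vectors attached to each monomial $(\xi-\xi^0)^\beta$ and with coefficients divisible by $\ell^{|\beta|}$. In increasing order of $|\beta|$, the $j$-th vector has $|\beta|\geq(r!j/\nu)^{1/r}-r$. By multilinearity, each $t\times t$ minor of these rows has valuation at least
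\[
\frac r{r+1}\Big(\frac{r!}\nu\Big)^{1/r}t^{1+1/r}-rt.
\]
Laplace expansion and H\"older's inequality now give
\[
v_\ell(\Delta)\geq\frac r{r+1}\frac{(r!)^{1/r}s^{1+1/r}}{(\sum\nu)^{1/r}}-rs
\geq\frac r{r+1}d^{1/r}sE\big(\ell^{-1}-O(\ell^{-3/2})\big)-O(s).
\]
The primes that are not good contribute $O(\log\log M)$ to $\sum\ell^{-1}\log\ell$. Summing over good $\ell\leq E$, we obtain
\[
\log|\Delta|\geq\frac r{r+1}d^{1/r}sE\big(\log E-O(\log\log M)\big).
\]
This contradicts \eqref{up} for large $M$, because $d^{1/r}\log E\geq\log X+\e\log M$ and $E\geq M^\e$.

All these determinants therefore vanish, so a nonzero rational combination of the monomials vanishes at all our points. On setting $x_0=1$ it has degree less than $d$ in $y$, and so is coprime to $F$. Its resultant with $F$ in $y$ is a nonzero polynomial in $x$ of degree $O(E)$ that vanishes at the soluble points in question.
\end{proof}

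\begin{lemma}\label{curve}
Let $F\in\Z[t,y]$ be tame, with no root $y\in\Q[t]$. Then $F(t,\cdot)$ has an integer root for only $O(M^{1/2+\e})$ integers $|t|\leq M$.
\end{lemma}

\begin{proof}
We may assume that $F$ is irreducible over $\Q$. If it is free of $y$, or reducible over $\C$, then $O(1)$ values of $t$ occur. If $\deg_yF\geq2$, apply Lemma \ref{det}(i). Otherwise $F=A(t)y+B(t)$ with $A,B$ coprime and $A$ nonconstant. At a solution $A(t)$ divides the resultant of $A$ and $B$, which leaves $O(M^\e)$ values of $t$.
\end{proof}

The next lemma is an affine bound for thin sets. The bound in \cite{bc} assumes that the part of $F$ of highest weight is irreducible, and our surfaces need not satisfy this. Excluding cylinders instead is analogous to Vermeulen's hypothesis \cite{ve} for affine dimension growth. The treatment of the nonlinear curves below follows \cite{sa,bcn}.

\begin{lemma}\label{surf}
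Let $F\in\Z[x_1,x_2,y]$ be tame, irreducible and not cylindrical, of degree $d\geq2$ in $y$. Then the number of $x\in\Z^2\cap[-M,M]^2$ for which $F(x,\cdot)$ has an integer root is
\[
O\big(M^{\max\{1,2/\sqrt d\}+\e}\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{det} the points lie on a curve of degree $E\ll M^{1/\sqrt d+\e}$, which we decompose over $\Q$. Apply (D) to the components of degree $e\geq2$, separating $e\leq\log M$ from $e>\log M$. They contribute $O((EM^{1/2}+E^2)M^\e)$, which is acceptable. So are the lines having at most one integer point in the square. By Lemma \ref{curve}, so are the lines that are not split by a polynomial $\phi$ with rational coefficients.

Each remaining line has an equation $ux_1+vx_2+w=0$ with $u,v$ coprime integers, height $\max\{|u|,|v|\}\leq2M$, and $w\in\Z$, $w\ll M^2$. A line of height $H$ contains $O(M/H)$ integer points of the square. By dyadic summation it suffices to show that
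\begin{equation}\label{lines}
\text{only $O(HM^\e)$ of the remaining lines have height at most $H$.}
\end{equation}

By (B) a general line is not split. Hence, with $O(1)$ exceptions, the split lines lie on $O(1)$ irreducible curves $Z(u,v,w)=0$ of bounded degree, each of which contains infinitely many split lines. Fix such a $Z$. We may assume that it contains more than $(\deg Z)^2$ of our lines. By B\'ezout's theorem these determine $Z$ up to a scalar, and by Cramer's rule we may take $Z$ to be tame with integer coefficients. It involves $w$, since otherwise it would be a pencil of parallel lines. Thus each pair $(u,v)$ gives $O(1)$ lines, and we count these pairs.

If $\deg_wZ\geq2$, apply Lemma \ref{det}(ii) to $Z(t,1,y)$ with $t=u/v$.

Suppose that $Z=B(u,v)w+A(u,v)$ with $\deg B\geq1$. The forms $A,B$ are coprime. Since $B(u,v)$ divides $A(u,v)$ and $\gcd(u,v)=1$, it divides their resultant. So $B(u,v)$ takes $O(M^\e)$ values, each of them $O(H)$ times.

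In the last case $Z$ is linear, and the lines pass through a rational point $\xi$ whose numerators and denominators are $M^{O(1)}$. By (B) choose a line $\Lambda$ with bounded integer coefficients, not through $\xi$, over which $F$ stays irreducible of degree $d$ in $y$. Parametrize $\Lambda$ by letting $x(t)$ be its intersection with the line through $\xi$ that has $u/v=t$. After we clear denominators and remove factors depending only on $t$, the function $F(x(t),y)$ becomes a tame irreducible polynomial of degree $d$ in $y$. With $O(1)$ exceptions each of our lines makes $t$ soluble for it. Lemma \ref{det}(ii) completes the proof of \eqref{lines}.
\end{proof}

\begin{lemma}\label{cong}
Let $\rho\leq M^{O(1)}$ be squarefree. Let $h\in\Z[m_1,\dots,m_k]$ have bounded degree and be nonzero modulo each prime dividing $\rho$. Then $\rho\mid h(m)$ for $O(M^{k+\e}/\min\{M,\rho\})$ of the integer points $|m|\leq M$. No bound on the coefficients of $h$ is needed.
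\end{lemma}

\begin{proof}
For $\ell\mid\rho$ let $h_k$ be the reduction of $h$, and let $h_{i-1}$ be the leading coefficient of $h_i$ in the variable $m_i$. Thus $h_0\neq0$. For a solution $m$ there is a least $i\geq1$ with $h_i(m_1,\dots,m_i)\equiv0\pmod\ell$. Sorting the primes by this index gives one of $O(M^\e)$ factorizations $\rho=\rho_1\cdots\rho_k$. Once the factorization and $m_1,\dots,m_{i-1}$ are fixed, $m_i$ lies in $O(M^\e)$ classes modulo $\rho_i$. The count is therefore $O(M^\e\prod_i(1+M/\rho_i))$, and $\prod_i\min\{M,\rho_i\}\geq\min\{M,\rho\}$.
\end{proof}

\section{The case of two variables}

We now prove the $l^2$ inequality for $k=1$ and $d\geq2$. We allow the coefficients to grow with $M$, since this is needed in higher rank.

\begin{lemma}\label{main}
Let $Q\in\Z[x,y]$ be tame and noncomposite, with $d=\deg_yQ\geq2$, and not of the form $\gamma x+h(y)$. Define
\[
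Sf(n)=\sum_{|m|\leq M,\ a(m)\neq0}f(Q(m,n))
\]
if $Q(\cdot,n)$ is nonconstant, and $Sf(n)=0$ otherwise. Then $\|S\|_{2\to2}^2\ll M^{2-\delta+\e}$.
\end{lemma}

\begin{proof}
Let $C$ be a large constant, to be chosen in terms of $\e$ and the tameness constants of $Q$. Write $S=S_1+S_2$, where $S_1$ keeps the rows $|n|\leq M^C$ and $S_2$ the others. In what follows $m,m'$ are integers of size at most $M$ that are not zeros of $a$. Given $n,m,m'$, at most $d$ values of $n'$ satisfy \eqref{two}. We write $z=n+\sigma(m)$ and $z'=n'+\sigma(m')$.

\smallskip
\emph{The small rows.} Fix $|n|\leq M^C$ with $g=Q(\cdot,n)$ nonconstant. The polynomial $Q(x,y)-g(m)$ is tame. By Lemmas \ref{cyl} and \ref{surf}, the row of $S_1S_1^*$ indexed by $n$ has sum $O(M^{\max\{1,2/\sqrt d\}+\e})$. This is the required bound unless $\deg Q=2$.

If $\deg Q=2$, then $Q=a(y+\sigma(x))^2+a_0(x)$, where $a$ is constant, $\deg\sigma\leq1$, and $a_0$ is a nonconstant polynomial. Suppose that $\deg a_0=2$. For all but $O(1)$ values of $m$, completing the square and using (E) shows that $az'^2+a_0(m')=g(m)$ has $O(M^\e)$ solutions $(m',n')$. Suppose instead that $\deg a_0=1$. Then $\sigma$ is nonconstant, as $Q$ is not of the excluded form. The equation reads $a(z'-z)(z'+z)=a_0(m)-a_0(m')$. Each nonzero value of $m-m'$ leaves $O(M^\e)$ values of $z$, and $z$ determines $m$. In both cases the remaining solutions number $O(M)$, so the row sum is $O(M^{1+\e})$.

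\smallskip
\emph{The large rows when $Q$ is pure.} Here $a$ is nonconstant, so $\deg Q>2$. For $|n|,|n'|>M^C$ we have $zz'\neq0$, and \eqref{two} gives $a(m)/a(m')=(z'/z)^d$. So $a(m)a(m')^{d-1}$ is the $d$-th power of an integer. By Lemmas \ref{kummer} and \ref{surf} there are $O(M^{2-\delta+\e})$ such pairs $(m,m')$, and this bounds the row sums of $S_2S_2^*$.

\smallskip
\emph{The large rows when $Q$ is not pure.} Call $(m,m')$ linked if $Q(m,\cdot)$ and $Q(m',\cdot)$ are similar. By Lemma \ref{similar} there are $O(M)$ linked pairs, and they contribute a symmetric matrix of norm $O(M)$ to $S_2S_2^*$. Let $W(n,n')$ count the unlinked pairs that satisfy \eqref{two}, where $|n|,|n'|>M^C$. It remains to prove that $\|W\|\ll M^{1+\e}$.

We use $c$ for constants that depend only on the tameness constants of $Q$, and in particular not on $C$. For large $C$, it follows from \eqref{norm} that every solution of \eqref{two} with $|n|,|n'|>M^C$ satisfies
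\begin{equation}\label{asym}
z'=\vartheta z+O(M^c/|n|),\qquad\text{where $\vartheta\in\mathbb R$ and $\vartheta^d=a(m)/a(m')$.}
\end{equation}

Suppose that $a$ is constant. Then $\vartheta=\pm1$ and $z,z'\in(da)^{-1}\Z$, so $z'=\vartheta z$ exactly. The tame polynomial $Q(m,t-\sigma(m))-Q(m',\vartheta t-\sigma(m'))$ then has the root $t=z$, of size at least $M^C/2$. It must vanish identically, so the pair is linked. Hence $W=0$.

Now let $a$ be nonconstant. We first show that few rows of $W$ are nonzero:
\begin{equation}\label{sparse}
\#\{n:R\leq|n|\leq2R,\ W(n,\cdot)\neq0\}\ll M^c\qquad\text{for all }R\geq M^C.
\end{equation}
Fix an unlinked pair. The curve $Q(m,y)=Q(m',y')$ contains no line, so it meets each line in at most $d$ points. By \eqref{asym}, its integer points in question lie in at most four parallelograms of area $O(M^c)$. In each parallelogram these points are either collinear, or number $O(M^c)$ by Pick's theorem applied to their convex hull. Summing over the $O(M^2)$ pairs gives \eqref{sparse}.

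Fix an integer $j\geq1$. The entry $W^j(n,n')$ counts chains $n=n_0,\dots,n_j=n'$ together with unlinked pairs $(m_i,m_i')$ such that $Q(m_i,n_{i-1})=Q(m_i',n_i)$. By \eqref{asym},
\begin{equation}\label{ratio}
\Big|\frac{n'}n\Big|^d=\big(1+O_j(M^{c-C})\big)\prod_{i=1}^j\Big|\frac{a(m_i)}{a(m_i')}\Big|.
\end{equation}
The product is a fraction with numerator and denominator at most $M^{cj}$. The quotient of two distinct such fractions differs from 1 by at least $M^{-2cj}$. So for $C>(2j+2)c$ the product is determined by $n$ and $n'$. After choosing $m_1',\dots,m_j'$ in $O(M^j)$ ways, we therefore know the positive integer $\prod|a(m_i)|$. As $a$ is nonconstant, the divisor bound leaves $O(M^\e)$ choices for $m_1,\dots,m_j$, and then $O(1)$ choices for the chain. Thus
\[
W^j(n,n')\ll_jM^{j+\e}.
\]
For fixed $n$, \eqref{ratio} confines $n'$ to $O(j\log M)$ dyadic ranges. By \eqref{sparse} and the symmetry of $W$, each of them contains $O(M^c)$ possible $n'$. Hence
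\[
\|W\|^j=\|W^j\|\ll_jM^{j+c+2\e}.
\]
The constant $c$ does not depend on $j$. We choose first $j>c/\e$ and then $C$, and conclude that $\|W\|\ll M^{1+3\e}$.
\end{proof}

\section{The general case}

\begin{proof}[Proof of Proposition 1]
First let $d=1$, so that $Q=a(m)n+b(m)$. Since $Q$ is of neither translation nor dilation type, the polynomials $1,a,b$ are linearly independent. So there are two nonconstant monomials whose coefficients in $a$ and $b$ form a nonzero determinant $D$.

Fix $n\in\Z$. For each $m'$, the polynomial $h(m)=a(m)n+b(m)-b(m')$ is nonzero modulo every prime not dividing $D$. A solution of \eqref{two} requires $a(m')\mid h(m)$, and $a(m')\neq0$ by admissibility. Let $\operatorname{rad}t$ be the product of the primes dividing $t$. Applying Lemma \ref{cong} to the part of $\operatorname{rad}a(m')$ coprime to $D$, we bound the row sum of $T_MT_M^*$ by
\[
\ll M^{k+\e}\sum_{0<|m'|\leq M}\Big(\frac1M+\frac{|D|}{\operatorname{rad}a(m')}\Big)
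\ll M^{2k-1+\e}\Big(1+\sum_{1\leq t\leq M^{O(1)}}\frac1{\operatorname{rad}t}\Big).
\]
Here we used that $a$ takes each value $O(M^{k-1})$ times. The last sum is $O(M^\e)$, because $\sum_tt^{-\e}/\operatorname{rad}t$ has a convergent Euler product. This settles $d=1$.

Now let $d\geq2$, and let $a(m)$ be the coefficient of $n^d$. For $u,v\in\C^k$ put $Q_{u,v}(x,y)=Q(u+xv,y)$. Call $(u,v)$ good if $Q_{u,v}$ is noncomposite, has degree $d$ in $y$, and is not of the form $\gamma x+h(y)$. By (A) and (B), the first two properties hold on a nonempty Zariski open set. So does the third, for otherwise all derivatives $\partial_{m_i}\partial_{m_j}Q$ and $\partial_{m_i}\partial_nQ$ would vanish and $Q$ would be of additive type. Choose a nonzero polynomial $\Phi$ such that $(u,v)$ is good whenever $\Phi(u,v)\neq0$.

Let $Q^+(m,n)$ be the part of $Q$ of highest degree in $m$. Fix $v\in\Z_*^k$ such that neither $\Phi(\cdot,v)$ nor $Q^+(v,\cdot)$ vanishes identically. The integer points $|m|\leq M$ lie in $O(M^{k-1})$ progressions $\{u+xv:|x|\leq2M\}$ with $|u|\leq M$. Goodness is unchanged when $u$ is translated along $v$. So every point $m$ of a progression that is not good satisfies $\Phi(m,v)=0$.

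We divide $T_M$ into three parts. The first consists of the terms with $a(m)\Phi(m,v)=0$. There are $O(M^{k-1})$ of them, and each has norm $O(1)$ by admissibility.

The second consists of the remaining terms in the $O(1)$ rows $n$ with $Q^+(v,n)=0$. In such a row $Q(\cdot,n)$ is still nonconstant, so it takes each value $O(M^{k-1})$ times. The row therefore has $l^2$ norm $O(M^{k-1/2})$.

In all other rows every $Q_{u,v}(\cdot,n)$ is nonconstant. So the third part is dominated, entry by entry, by a sum of $O(M^{k-1})$ operators of the kind in Lemma \ref{main}, formed with the tame polynomials $Q_{u,v}$ and with $2M$ in place of $M$. If $\deg Q=2$, then these also have total degree two. Altogether
\[
\|T_M\|_{2\to2}\ll M^{k-1}+M^{k-1/2}+M^{k-1}M^{1-\delta/2+\e}\ll M^{k-\delta/2+\e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1]
Here $k=\delta=1$. By \eqref{triv} and Proposition 1, the norm $\|T_M\|_{p\to q}$ is $O(M^{\kappa+\e})$ with $\kappa=1,1,0,\frac12$ at the points
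\[
(p^{-1},q^{-1})=(0,0),\ (1,1),\ (1,0),\ (\tfrac12,\tfrac12)
\]
respectively. Riesz--Thorin interpolation in the two triangles that share the last two points gives $\kappa=\max\{1-p^{-1},q^{-1}\}$ for all $p\leq q$. Dyadic summation proves the estimate.

For the first necessary condition we adapt the example in \cite{ts}. There is nothing to prove for $p=1$, so let $p>1$. The polynomial $g=P(\cdot,0)$ is injective on some ray $m\geq m_0\geq2$. Put $f(g(m))=m^{-1/p}/\log m$ for these $m$, and $f=0$ elsewhere. Then $f\in l^p(\Z)$, while $\I_\lambda f(0)=\infty$ for $\lambda\leq1-p^{-1}$.

For the second, suppose that $P(m,\phi(m))=t$ identically, and let $f$ be the point mass at $t$. Admissibility makes $\phi$ nonconstant, and $\I_\lambda f(\phi(m))\geq|m|^{-\lambda}$. So $\I_\lambda f\in l^q(\Z)$ requires $\lambda>q^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
The exceptional phases were treated in section 2. For the others, interpolation between Proposition 1 and the first two bounds in \eqref{triv} gives
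\[
\|T_M\|_{p\to p}\ll M^{k-\delta\min\{1/p,\,1-1/p\}+\e},
\]
and we sum dyadically. If $\deg Q=2$, take $S=\{0<|m|\leq R\}$ and $V=\{|n|\leq R\}$ in \eqref{low}. Then $\#Q(S\times V)\ll R^2$, so the norm of $\I_\lambda$ is $\gg R^{k-\lambda k-1/p}$. Boundedness thus requires $\lambda\geq1-1/kp$, which is our threshold for $p\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Both $|\mathcal Rf|$ and $\mathcal Mf$ are pointwise $O(\I_1|f|)$. If $P$ is of neither translation nor dilation type, Theorem 2 shows that $\I_1$ is bounded on $l^p(\Z)$ for $1<p<\infty$. If $Q=\gamma n+b(m)$, then $\mathcal Rf$ and $\mathcal Mf$ are obtained by applying the corresponding operators with phase $n+b(m)$ to $f\circ G$ and restricting the result to $\gamma\Z$. These are bounded by \cite{iw} and \cite{mst}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ao} G. I. Arkhipov and K. I. Oskolkov, \emph{On a special trigonometric series and its applications}, Math. USSR-Sb. 62 (1989).
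\bibitem{bcn} G. Binyamini, R. Cluckers and D. Novikov, \emph{Bounds for rational points on algebraic curves, optimal in the degree, and dimension growth}, Int. Math. Res. Not. (2024); arXiv:2302.04209.
\bibitem{bdn} A. Bodin, P. D\`ebes and S. Najib, \emph{Indecomposable polynomials and their spectrum}, Acta Arith. 139 (2009).
\bibitem{bp} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989).
\bibitem{bo} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989).
\bibitem{bc} T. Buggenhout, R. Cluckers, P. Salberger, T. Santens and F. Vermeulen, \emph{Serre's question on thin sets in projective space}, arXiv:2506.13471.
\bibitem{er} G. Elekes and L. R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A 89 (2000).
\bibitem{hk} R. Han, V. Kova\v c, M. T. Lacey, J. Madrid and F. Yang, \emph{Improving estimates for discrete polynomial averages}, J. Fourier Anal. Appl. 26 (2020).
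\bibitem{hb} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002).
\bibitem{iw} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. 19 (2006).
\bibitem{jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.
\bibitem{mst} M. Mirek, E. M. Stein and B. Trojan, \emph{$\ell^p(\Z^d)$-estimates for discrete operators of Radon type: maximal functions and vector-valued estimates}, J. Funct. Anal. 277 (2019).
\bibitem{ob} D. M. Oberlin, \emph{Two discrete fractional integrals}, Math. Res. Lett. 8 (2001).
\bibitem{pi} L. B. Pierce, \emph{On discrete fractional integral operators and mean values of Weyl sums}, Bull. Lond. Math. Soc. 43 (2011).
\bibitem{sa} P. Salberger, \emph{Counting rational points on projective varieties}, Proc. Lond. Math. Soc. 126 (2023).
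\bibitem{sc} W. M. Schmidt, \emph{Equations over finite fields: an elementary approach}, Lecture Notes in Math. 536, Springer, 1976.
\bibitem{sw} E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis II: fractional integration}, J. Anal. Math. 80 (2000).
\bibitem{te} F. Temur, \emph{Discrete fractional integrals, lattice points on short arcs, and diophantine approximation}, arXiv:2012.10784.
\bibitem{ts} F. Temur and E. Sert, \emph{Discrete fractional integral operators with binary quadratic forms as phase polynomials}, arXiv:1801.07010.
\bibitem{vw} R. C. Vaughan and T. D. Wooley, \emph{Further improvements in Waring's problem}, Acta Math. 174 (1995).
\bibitem{ve} F. Vermeulen, \emph{Dimension growth for affine varieties}, Int. Math. Res. Not. (2024).
\end{thebibliography}

\end{document}
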